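\documentclass[aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Stable bright solitons in non-equilibrium spinor condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bright solitons and half-solitons exist in an attractive spinor condensate fed by a localized pump through a dynamical reservoir, and we give sharp criteria for their nonlinear stability. No trial function or adiabatic approximation is used. The results hold when the particle lifetime is long compared with the dispersion time of the soliton. Without energy relaxation, a sufficiently narrow Gaussian pump reaches this regime for arbitrary material constants, and the threshold of an oscillatory instability is then obtained in closed form.
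\end{abstract}

\maketitle

\section{Introduction}

In an attractive Bose-Einstein condensate, interactions can balance dispersion and bind the particles into a bright soliton. Condensates of exciton-polaritons, like atom lasers, also lose particles continuously and are refilled from an uncondensed reservoir \cite{WC}. A soliton in such a system must satisfy a second balance, between gain and loss. It also burns a hole in the reservoir, which acts back on it with a delay, and the two spin components compete for the same supply.

Pinsker and Flayac \cite{PF} studied this problem in one dimension. They replaced the reservoir by uniform gain and cubic loss, as in \cite{KB}, and obtained approximate amplitudes, widths and phases from trial functions. Their simulations of the full model showed stationary solitons under a narrow pump, a half-soliton in the less favoured spin component, and irregular motion under a broad pump. The reduced equation cannot account for the stable states. It has exact chirped pulses \cite{HS}, but uniform gain makes their background unstable.

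Solitons held by localized gain have been studied through special solutions and numerics \cite{Lam,KKV,Ostr}. Recently Xu and Jia \cite{XJ} treated bright polariton solitons variationally with an adiabatic reservoir. Kozhevin et al.\ \cite{Koz} kept the reservoir dynamics for a repulsive planar condensate, using a Gaussian ansatz and numerical spectra. The rigorous results known to us concern other settings: existence in a harmonic trap without a reservoir \cite{HIM}, the uniformly pumped reservoir model on a circle \cite{Ant}, and small states and feedback control for a diffusive field in a bounded domain \cite{Sis}. We know of no proof that the reservoir model has a stable bright soliton, even with one component.

Here we give such a proof for the full spinor model of \cite{PF}, in the regime where losses during one dispersion time are small. We construct both kinds of soliton considered there and reduce their nonlinear stability to the signs of finitely many integrals (Theorems 1 and 2). For a narrow Gaussian pump we evaluate the signs (Theorem 3). For example, when opposite spins repel, the half-soliton of width $W$ under a narrow spot of width $\sigma_P$ is stable if
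\[
(\sigma_P/W)^2<\ln\big(1+\gamma_+^2/2\alpha_1^2\big)
\]
and unstable if the inequality is reversed. Here $\gamma_+$ is the scattering rate from the reservoir and $\alpha_1$ the self-interaction. This instability disappears when the reservoir is treated adiabatically.

Several of our tools have precedents. The balance condition is familiar from soliton perturbation theory \cite{KM}. Rigorous stability analyses of other dissipative perturbations of the cubic soliton are given in \cite{KS,Ben}, and we pass from spectra to nonlinear stability as in \cite{Ben}. The factorization of the conservative problem comes from \cite{CGNT}, and applying virial identities after such a factorization is an idea of \cite{Mar}.

We first scale the model and then treat one component. Next we add the spin perturbations. The last step is the evaluation of the criteria for a Gaussian pump.

\section{The model}

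Without an external potential the equations of \cite{PF} read, for $x\in\mathbb R$,
\begin{align}
i\partial_t\psi_\pm&=(1-i\eta)\Big(-\frac{\hbar}{2m}\partial_x^2+\alpha_1(|\psi_\pm|^2+n_R)+\alpha_2|\psi_\mp|^2\Big)\psi_\pm+\frac i2(\gamma_\pm n_R-\Gamma)\psi_\pm,\nonumber\\
\partial_tn_R&=P-(\Gamma_R+\gamma_+|\psi_+|^2+\gamma_-|\psi_-|^2)n_R.\label{phys}
\end{align}
The self-interaction is attractive, $\alpha_1<0$. The mass $m$, the scattering rates $\gamma_\pm$ and the decay rates $\Gamma,\Gamma_R$ are positive, and $\eta\ge0$ describes energy relaxation.

We choose a length unit $\ell$ and measure time in $t_0=2m\ell^2/\hbar$, $|\psi_\pm|^2$ in $1/(|\alpha_1|t_0)$, and $n_R$ in $\Gamma/\gamma_+$. This gives
\begin{align}
\partial_t\psi_\pm&=(i+\eps h)\big(\partial_x^2+|\psi_\pm|^2+\kappa|\psi_\mp|^2+\eps\beta n\big)\psi_\pm+\eps(\theta_\pm n-1)\psi_\pm,\nonumber\\
\partial_tn&=p-\big(r+b\theta_+|\psi_+|^2+b\theta_-|\psi_-|^2\big)n,\label{model}
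\end{align}
where
\[
\eps=\frac{\Gamma t_0}2,\quad r=\Gamma_Rt_0,\quad h=\frac\eta\eps,\quad\kappa=\frac{\alpha_2}{\alpha_1},\quad b=\frac{\gamma_+}{|\alpha_1|},\quad\beta=\frac2b,\quad\theta_\pm=\frac{\gamma_\pm}{\gamma_+},\quad p=\frac{\gamma_+t_0P}{\Gamma}.
\]
We assume that $p(x)\ge0$ is even and $C^1$, and that $p$ and $p'$ decay faster than every exponential.

We fix $p,h,\kappa,b,\theta_-$ and a number $r_0\ge0$. Our standing assumption is that
\begin{equation}\label{regime}
\eps>0,\qquad r>0,\qquad \eps+|r-r_0|\ \text{is sufficiently small}.
\end{equation}
The case $r_0>0$ describes a long-lived condensate. The case $r_0=0$ will describe a narrow pump in a given material. Constants are uniform in \eqref{regime} unless we say that $\eps,r$ are fixed.

The system \eqref{model} is locally well posed for $\psi_\pm,n\in H^1(\mathbb R)$, since $H^1$ is an algebra. We call a soliton \emph{stable} if every solution that starts close enough to it in $H^1$ is global and converges to it exponentially, up to constant phases of $\psi_\pm$. We call it \emph{unstable} if there are solutions that start arbitrarily close and leave a fixed neighbourhood of its phase orbit. Perturbations need not be even.

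\section{Attractive non-equilibrium condensate}

Both spinor solitons will be built from the one-component system
\begin{equation}\label{scalar}
\partial_t\psi=(i+\eps h)(\partial_x^2+|\psi|^2+\eps\beta n)\psi+\eps(n-1)\psi,\qquad\partial_tn=p-(r+B|\psi|^2)n,
\end{equation}
with a constant $B>0$. A stationary state $\psi=e^{i\omega t}\Phi$, $n=N_\Phi$ satisfies
\begin{equation}\label{stat}
H\Phi=\frac{\eps}{i+\eps h}\,g_\Phi\Phi,\qquad H=-\partial_x^2+\omega-|\Phi|^2-\eps\beta N_\Phi,
\end{equation}
where $D_\Phi=r+B|\Phi|^2$, $N_\Phi=p/D_\Phi$ and $g_\Phi=N_\Phi-1+h\omega$. At $\eps=0$ this is solved by $Q=\sqrt2\,a\sech ax$ with $\omega=a^2$. We put
\[
\rho=Q^2,\qquad D=r+B\rho,\qquad N=p/D,\qquad g=N-1+ha^2,
\]
and define the net gain
\begin{equation}\label{F}
F(a)=\int g\rho=\int\frac{p\rho}{r+B\rho}\,dx-4a+4ha^3.
\end{equation}
Let $a_0>0$ be a simple zero of $F$ at $r=r_0$. From now on $a$ is the zero that continues $a_0$ to nearby $r$.

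We shall use the operators
\[
L_c=-\partial_x^2+a^2-(1+c)\rho .
\]
Recall that for $\nu>0$ the eigenvalues of $-\partial_x^2-\nu(\nu+1)\sech^2x$ are $-(\nu-k)^2$, with integers $0\le k<\nu$. They are simple, have parity $(-1)^k$, and the ground state is $\sech^\nu x$ \cite{LL}. A nonnegative multiple of $\sech^2x$ as potential gives no eigenvalue. Thus $\ker L_0$ is spanned by $Q$, $\ker L_2$ is spanned by $Q'$, and $L_c$ is invertible for all other $c<5$.

\medskip\noindent\emph{Construction.}
To cover $r_0=0$, we temporarily replace $|\Phi|^2$ in $D_\Phi$ by $f_0\Theta(|\Phi|^2/f_0)$. Here $f_0=\delta e^{-4a_0|x|}$, and $\Theta\ge1/2$ is smooth and equals the identity on $[1,\infty)$. By the decay of $p$, the map $(\Phi,r)\mapsto N_\Phi$ is then smooth from $H^2\times[0,\infty)$ to $L^\infty$.

Let $Q_0$ be $Q$ at $a=a_0$. Add $i\zeta Q_0$, with $\zeta$ real, to the right side of \eqref{stat}, and seek an even $\Phi\in H^2$ with $\im\Phi\perp Q_0$. At $\eps=0$, $\omega=a_0^2$, the derivative in $(\Phi,\zeta)$ consists of $L_2$ on even functions and the map $(w,\zeta)\mapsto L_0w-\zeta Q_0$. Both are invertible. The implicit function theorem gives $\Phi$ and $\zeta$ as smooth functions of $(\omega,\eps,r)$. Multiplying the equation by $\bar\Phi$, integrating and taking imaginary parts yields
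\[
\zeta\int Q_0\re\Phi=\frac{\eps}{1+\eps^2h^2}\int g_\Phi|\Phi|^2 .
\]
At $\eps=0$ the last integral is $F(\sqrt\omega)$. Since $a_0$ is a simple zero, we can choose $\omega$ so that $\zeta=0$, and then
\begin{equation}\label{close}
\omega=a^2+O(\eps),\qquad\|\Phi-Q\|_{H^2}=O(\eps).
\end{equation}

It remains to remove the cutoff. Define $x_0>0$ by $Q_0(x_0)=a_0/2$. For $x\ge x_0$ we have $\Phi''=(a_0^2+q)\Phi$ with $|q|\le a_0^2/2$. The associated Riccati equation, for $\chi=\Phi'/\Phi+a_0$, is $\chi'=2a_0\chi-\chi^2+q$. Its vector field points outward on $|\chi|=a_0/2$. Integrating backward from points tending to infinity gives a solution with $|\chi|\le a_0/2$ on $[x_0,\infty)$. This defines a decaying solution of the linear equation, and $\Phi$ is a multiple of it because their Wronskian vanishes. Together with \eqref{close} this proves
\begin{equation}\label{tails}
C^{-1}e^{-3a_0|x|}\le|\Phi|^2\le Ce^{-a_0|x|},\qquad|\Phi'|\le C|\Phi|,
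\end{equation}
where $C$ depends only on $a_0$. If we choose $\delta\le1/C$ at the outset, the cutoff is inactive, and $\Phi$ solves \eqref{stat} exactly.

By \eqref{close} and \eqref{tails}, each $p/D_\Phi^k$ and its derivative decay faster than every exponential, uniformly in \eqref{regime}, and $p/D_\Phi^k=p/D^k+O(\eps)$. Unlike the stationary trial functions of \cite{PF}, the soliton carries a current. From \eqref{stat},
\begin{equation}\label{current}
\im(\bar\Phi\Phi')=\eps j+O(\eps^2),\qquad j(x)=\int_0^xg\rho .
\end{equation}

\medskip\noindent\emph{Linearization.}
For $\psi=e^{i\omega t}(\Phi+w)$ and $n=N_\Phi+\tilde n$ we obtain, with $c=2$,
\begin{align}
\partial_tw&=-(i+\eps h)\big[Hw-c\,\Phi\re(\bar\Phi w)-\eps\beta\Phi\tilde n\big]+\eps g_\Phi w+\eps\Phi\tilde n,\nonumber\\
\partial_t\tilde n&=-D_\Phi\tilde n-2BN_\Phi\re(\bar\Phi w).\label{lin}
\end{align}
We keep $c$ free. We also allow the \emph{spin variant} of \eqref{lin}, in which $\tilde n=0$ and the second equation is dropped. It is needed in the next section.

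We regard $w$ as the vector $(w_1,w_2)$ of its real and imaginary parts, so that multiplication by $i$ becomes $J(w_1,w_2)=(-w_2,w_1)$. We then complexify and study the spectrum in
\[
\Pi=\{\lambda:\re\lambda>-\tfrac12\min(\eps,r)\}.
\]
There $|\lambda+D_\Phi|\ge D_\Phi/2$, so the second equation can be solved exactly: $\tilde n=-2BN_\Phi(\Phi\cdot w)/(\lambda+D_\Phi)$. For $u=w_1+iw_2$ and $v=w_1-iw_2$ the eigenvalue problem becomes
\begin{align}
(\lambda+\eps+i\omega)u-(i+\eps h)u''&=i\big[(1+\tfrac c2)|\Phi|^2u+\tfrac c2\Phi^2v\big]+\eps R_1,\nonumber\\
(\lambda+\eps-i\omega)v-(-i+\eps h)v''&=-i\big[(1+\tfrac c2)|\Phi|^2v+\tfrac c2\bar\Phi^2u\big]+\eps R_2.\label{uv}
\end{align}
The terms $R_{1,2}$ are linear combinations of $u$ and $v$. Their coefficients are analytic in $\lambda\in\Pi$, and they and their $x$-derivatives are bounded by $Ce^{-a_0|x|}$.

The operators on the left of \eqref{uv} have inverses of norm at most $2/\eps$ on $H^1$. These are convolutions with $e^{-q|x|}/[2q(\pm i+\eps h)]$, where $q^2=(\lambda+\eps\pm i\omega)/(\pm i+\eps h)$ and $\re q>0$. Their norm from $W^{1,1}$ to $W^{1,\infty}$ is therefore $O(|\lambda|^{-1/2})$ for large $\lambda$. The right side maps $W^{1,\infty}$ boundedly into $W^{1,1}\cap H^1$. So the Born series converges for $|\lambda|\ge\lambda_1$, with $\lambda_1$ independent of $\eps$ and $r$. This part of $\Pi$ contains no spectrum, and for fixed $\eps,r$ the resolvent of \eqref{lin} is uniformly bounded there on $H^1$. The right side of \eqref{uv} is relatively compact. By the analytic Fredholm theorem, the remaining spectrum in $\Pi$ consists of isolated eigenvalues of finite multiplicity.

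\medskip\noindent\emph{No instability from the continuum.}
The continuous spectrum of the field comes within $O(\eps)$ of the imaginary axis, so we must exclude unstable eigenvalues emerging from it. Let $\lambda\in\Pi$ be an eigenvalue. By conjugation we may take $\im\lambda\le0$. Write $\|\cdot\|$ for the $L^2$ norm and $I=\int e^{-a_0|x|}(|u|^2+|v|^2)$.

Multiply the two equations \eqref{uv} by $\bar u$ and $\bar v$ and integrate. The imaginary part of the second gives
\[
(\omega+|\im\lambda|)\|v\|^2+\|v'\|^2\le CI .
\]
Now subtract the real parts. The terms containing $\Phi^2$ and $\bar\Phi^2$ are complex conjugates and cancel, which leaves
\[
(\re\lambda+\eps)(\|u\|^2-\|v\|^2)+\eps h(\|u'\|^2-\|v'\|^2)=O(\eps I).
\]
Since $\re\lambda+\eps\ge\eps/2$, the two relations imply
\begin{equation}\label{loc}
\|u\|^2+\|v\|^2\le CI .
\end{equation}

Take normalized eigenfunctions along a sequence $(\eps,r)\to(0,r_0)$. The eigenvalues are bounded, so the eigenfunctions are bounded in $H^2$. A subsequence converges weakly in $H^2$ and locally uniformly. By \eqref{loc} its limit is nonzero, and it solves the conservative problem
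\begin{equation}\label{cons}
\mathcal Lw=\lambda Jw,\qquad\mathcal L={\rm diag}(L_c,L_0).
\end{equation}
Hence, in the regime \eqref{regime}, every eigenvalue in $\Pi$ lies close to an $L^2$ eigenvalue of \eqref{cons} with the same parity. Threshold resonances need no separate treatment.

To find the eigenvalues of \eqref{cons}, scale to $a=1$ and put $S=\partial_x+\tanh x$. Then $L_0=S^*S$ and $SS^*=1-\partial_x^2$. Equation \eqref{cons} reads $L_cw_1=-\lambda w_2$, $L_0w_2=\lambda w_1$. For $\lambda\ne0$, the substitution $z=Sw_2/\lambda$, with inverse $w_1=S^*z$, $w_2=-L_cw_1/\lambda$, turns it into $M_cz=-\lambda^2z$, where
\begin{equation}\label{M}
M_c=SL_cS^*=(1-\partial_x^2)^2-cS\rho S^*=\partial_x^4-\partial_x(2-c\rho)\partial_x+1-c(\rho^2-\rho).
\end{equation}
From $\rho''=4\rho-3\rho^2$ one finds $M_2=L_0^2$. So for $c=2$ the only eigenvalue of \eqref{cons} is zero, as is well known \cite{CGNT}.

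\medskip\noindent\emph{The slow modes.}
We return to general $a$. After multiplication by $(J+\eps h)^{-1}=-J+\eps h+O(\eps^2)$, the eigenvalue problem is $\mathcal T(\lambda)w=0$, with
\begin{gather}
\mathcal T(\lambda)=\mathcal L-\lambda J+\eps Z+\eps G(\lambda)+O(\eps^2),\nonumber\\
G(\lambda)w=h\lambda w+gJw+\mu(\lambda)\,w_1\,(\beta,-1),\qquad\mu(\lambda)=\frac{2BN\rho}{\lambda+D}.\label{pencil}
\end{gather}
Here $\eps Z=H-c\,\Phi\Phi^T-\mathcal L$, so $Z$ is a bounded real symmetric matrix function. In the spin variant $\mu=0$. The remainder and its $\lambda$-derivative are $O(\eps^2)$ in operator norm on bounded subsets of $\Pi$. On such sets $G$ and its first two $\lambda$-derivatives are bounded.

Let $\lambda_0\in i(-a^2,a^2)$, so that $\mathcal L-\lambda_0J$ is self-adjoint and Fredholm. Suppose its kernel in a given parity class is spanned by $e$. Let $R$ be its inverse on $e^\perp$, extended by $Re=0$, and put $\mathcal V=\mathcal T(\lambda)-\mathcal L+\lambda_0J$. By Lyapunov-Schmidt reduction, the eigenvalues in $\Pi$ within a fixed small disc about $\lambda_0$ are the zeros of
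\begin{equation}\label{E}
E(\lambda)=\langle e,\mathcal V(1+R\mathcal V)^{-1}e\rangle=\langle e,\mathcal Ve\rangle-\langle e,\mathcal VR\mathcal Ve\rangle+\cdots .
\end{equation}
A simple zero gives a simple pole of the resolvent with a residue of rank one.

Take $\lambda_0=0$ and $e$ real, and put $f=RJe$. The terms of order $\lambda$ and $\lambda^3$ vanish, since $\langle e,Je\rangle=\langle f,Jf\rangle=0$. The two terms of order $\eps\lambda$ that contain $Z$ cancel, since $Z$ is symmetric. Thus
\begin{gather}
E(\lambda)=E(0)+\lambda^2\langle Je,f\rangle+\eps\lambda d+O(\eps^2|\lambda|+\eps|\lambda|^2+|\lambda|^4),\label{Eexp}\\
d=\langle e,G'(0)e\rangle+\langle e,G(0)f\rangle-\langle f,G(0)e\rangle.\nonumber
\end{gather}

In the even class $e=(0,Q)$ and $f=(-y,0)$, where $y$ is the even solution of $L_cy=Q$. Phase invariance gives the exact null vector $J\Phi$, so $E(0)=0$. From \eqref{pencil}, $d=4ha-\int(2g-\mu(0))Qy$. Suppose $d$ and $\int Qy$ are nonzero. Then $\lambda=0$ is a simple zero, and every other zero satisfies
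\begin{equation}\label{even}
\lambda=\eps\,\frac{\int(2g-\mu(0))Qy-4ha}{\int Qy}+O(\eps^2).
\end{equation}
If the quotient is positive, such a zero exists, by Rouch\'e's theorem on a disc of radius $O(\eps^2)$.

For $c=2$ we have $y=-\partial_aQ/2a$, hence $Qy=-\partial_a\rho/4a$ and $\int Qy=-1/a$. Also $F'=\int(g-\mu(0)/2)\partial_a\rho+8ha^2$. The quotient in \eqref{even} is therefore the amplitude rate
\begin{equation}\label{La}
\Lambda_{\rm a}=\tfrac12F'(a).
\end{equation}

In the odd class, for $c=2$, we have $e=(Q',0)$, $f=(0,-xQ/2)$ and $\langle Je,f\rangle=a$. Differentiating \eqref{stat} in $x$ gives
\[
\mathcal T(0)\Phi'=\eps\big(\beta+(J+\eps h)^{-1}\big)\Phi\,p'/D_\Phi .
\]
Since $\Phi'=e+O(\eps)$, it follows that $E(0)=\langle e,\mathcal T(0)\Phi'\rangle+O(\eps^2)=\eps aK+O(\eps^2)$, with the stiffness
\begin{equation}\label{K}
K=\frac{\beta}{2a}\int\frac{p'\rho'}{D}\,dx .
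\end{equation}
From \eqref{pencil} and $\|Q'\|^2=4a^3/3$,
\[
d=\frac43ha^3-\frac{\beta B}2\int\frac{p\rho'^2}{D^3}+\frac12\int xg\rho'-\frac14\int x\mu(0)\rho' .
\]
Because $\int g\rho=0$, integration by parts gives
\[
\int xg\rho'=-\int xN'\rho=-\int\frac{xp'\rho}{D}+\frac12\int x\mu(0)\rho'.
\]
So $d=-2a\Lambda_{\rm d}$, with the drift rate
\begin{equation}\label{Ld}
\Lambda_{\rm d}=\frac1{4a}\int\Big(\frac{xp'\rho}{D}+\beta B\frac{p\rho'^2}{D^3}\Big)dx-\frac23ha^2 .
\end{equation}

By \eqref{Eexp} every small zero is $O(\eps^{1/2})$, and for such $\lambda$ we have $E/a=\lambda^2-2\eps\Lambda_{\rm d}\lambda+\eps K+O(\eps^2)$. If $K\ne0$, every small zero thus satisfies
\begin{equation}\label{odd}
\lambda=\pm\sqrt{-\eps K}+\eps\Lambda_{\rm d}+O(\eps^{3/2}).
\end{equation}
If $K<0$, or if $K>0$ and $\Lambda_{\rm d}>0$, Rouch\'e's theorem on a disc of radius $O(\eps^{3/2})$ gives a zero with positive real part.

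\medskip\noindent\emph{Nonlinear dynamics.}
Fix $\eps,r$ and work in the rotating frame. A state near the phase orbit is a phase rotation of the soliton plus a remainder $\mathbf w$ that is $L^2$-orthogonal to the phase direction. Differentiating this orthogonality shows that the phase moves with speed $O(\|\mathbf w\|_{H^1})$. The generator of phase rotations is bounded on $H^1$. Hence
\[
\partial_t\mathbf w=\tilde A\mathbf w+O(\|\mathbf w\|_{H^1}^2),
\]
where $\tilde A$ is the generator of \eqref{lin} modulo the phase direction.

Suppose the phase mode is simple and is the only spectrum in $\re\lambda\ge0$. By the bound for large $\lambda$, the resolvent of $\tilde A$ is then bounded on this half-plane. On a Hilbert space this implies exponential decay of $e^{t\tilde A}$ \cite{Pr}. Duhamel's formula gives exponential decay of small $\mathbf w$, and so the phase converges too.

Suppose instead that an eigenvalue has positive real part. The time-one map is $e^{\tilde A}\mathbf w+O(\|\mathbf w\|_{H^1}^2)$, and its linear part has spectral radius above one. Such a fixed point is unstable \cite[Theorem 5.1.5]{He}. Both arguments apply unchanged with two phases.

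In the theorems all signs are evaluated at $(a,r)=(a_0,r_0)$. By continuity they persist in \eqref{regime}. We have proved the following.

\medskip\noindent\textbf{Theorem 1.}
\emph{Let $a_0$ be a simple zero of \eqref{F}. In the regime \eqref{regime}, the system \eqref{scalar} has a bright soliton satisfying \eqref{close}--\eqref{current}. Assume $K\neq0$. The soliton is stable if $K>0$, $\Lambda_{\rm a}<0$ and $\Lambda_{\rm d}<0$. It is unstable if any of these inequalities is strictly reversed.}
\medskip

For a pump that decreases with $|x|$ we have $K>0$, and the first term of \eqref{Ld} damps oscillations about the centre. The second term amplifies them. It comes from $\mu'(0)$, that is, from the lag of the reservoir hole behind the moving soliton. The adiabatic approximation replaces $\mu(\lambda)$ by $\mu(0)$, loses this term, and predicts $\Lambda_{\rm d}<0$ for every such pump. Motion caused by a delayed response is known for cavity solitons \cite{Tl}, and other failures of the adiabatic approximation are discussed in \cite{BM}.

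\section{Attractive non-equilibrium spinor condensate}

The profile $\Phi$ gives two exact solutions of \eqref{model}, both with $n=N_\Phi$:
\begin{align}
\text{half-soliton:}&\quad\psi_+=e^{i\omega t}\Phi,\quad\psi_-=0,&&B=b;\label{half}\\
\text{overlapping soliton:}&\quad\psi_+=\psi_-=\frac{e^{i\omega t}\Phi}{\sqrt{1+\kappa}},&&B=\frac{2b}{1+\kappa}.\label{over}
\end{align}
The second requires $\theta_-=1$ and $\kappa>-1$. In each case the linearization is the direct sum of \eqref{lin} with $c=2$ and a spin part, which we now analyse.

\medskip\noindent\emph{Half-solitons.}
A perturbation of the empty component leads to
\begin{equation}\label{minor}
\lambda w=(i+\eps h)(\partial_x^2+\kappa|\Phi|^2+\eps\beta N_\Phi)w+\eps(\theta_-N_\Phi-1)w .
\end{equation}
The resolvent bounds given after \eqref{uv} apply to this equation as well. Multiplying by $\bar w$ and taking real parts gives $(\re\lambda+\eps)\|w\|^2\le C\eps\int e^{-a_0|x|}|w|^2$, which replaces \eqref{loc}. So eigenfunctions with $\lambda\in\Pi$ can only approach bound states of $-\partial_x^2-\kappa\rho$.

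For $\kappa\le0$ there is no bound state. For $\kappa>0$ define $\nu>0$ by $\nu(\nu+1)=2\kappa$, and let $\varphi_k$, $0\le k<\nu$, be the normalized bound states. They are simple and isolated. The operator in \eqref{minor} converges to $i(\partial_x^2+\kappa\rho)$ in norm from $H^2$ to $L^2$, so each $\varphi_k$ continues to exactly one eigenfunction \cite[Ch.~IV]{Ka}. The real part of \eqref{minor}, tested with $\bar w$, gives $\re\lambda=\eps(\Lambda_k+o(1))$, where
\begin{equation}\label{Lk}
\Lambda_k=\theta_-\int N\varphi_k^2\,dx-1+ha^2(\nu-k)^2 .
\end{equation}

\medskip\noindent\emph{Overlapping solitons.}
The perturbation $\psi_\pm=e^{i\omega t}(\Phi\pm w)/\sqrt{1+\kappa}$ does not change the total density to first order. It obeys the spin variant of \eqref{lin} with
\[
c=2\,\frac{1-\kappa}{1+\kappa}.
\]
The ranges $-1<\kappa<0$, $0<\kappa<1$ and $\kappa>1$ correspond to $c>2$, $0<c<2$ and $-2<c<0$. We need the eigenvalues of $M_c$, whose essential spectrum is $[1,\infty)$ when $a=1$. By \eqref{M},
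\[
M_c=\big(1-\tfrac c2\big)(1-\partial_x^2)^2+\tfrac c2L_0^2 .
\]

For $c>2$ we have $\langle Q,M_cQ\rangle<0$. Then \eqref{cons} has an isolated positive eigenvalue, which persists for small $\eps$ \cite[Ch.~IV]{Ka}.

For $c<0$, \eqref{M} gives $M_c\ge1$.

For $0<c<2$ we have $M_c\ge1-c/2$ and $M_c\ge M_2=L_0^2$. By the min-max principle there is at most one eigenvalue below $1$, counted with multiplicity. There is one, because for $z=e^{-\delta x^2}$ and $\delta\to0$,
\[
\langle z,(M_c-1)z\rangle\to-c\int(\rho^2-\rho)=-4c/3<0 .
\]
This is the internal mode of the vector soliton studied in \cite{Ya}.

We next show that $M_c$ has no eigenvalue $\Omega^2\ge1$ when $|c|<2$. Let $z$ be a real eigenfunction, with $\Omega\ge1$. The coefficients of $M_c$ converge exponentially, so the solutions have the asymptotics of the limiting equation \cite[Ch.~3]{CL}. Its exponents are $\pm\sqrt{1+\Omega}$ and $\pm i\sqrt{\Omega-1}$. As $z\in L^2$, it and its derivatives are $O(e^{-\sqrt2|x|})$.

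Write $M_c=\partial_x^4-\partial_xc_1\partial_x+c_0$ as in \eqref{M}. Multiply $M_cz=\Omega^2z$ by $\phi z'+\phi'z/2$ and integrate by parts. The eigenvalue drops out, and
\begin{equation}\label{vir}
0=\int2\phi'z''^2+\big(c_1\phi'-\tfrac12c_1'\phi-\tfrac32\phi'''\big)z'^2+\tfrac14\big(\phi^{(5)}-(c_1\phi'')'-2c_0'\phi\big)z^2 .
\end{equation}
The decay of $z$ allows both $\phi=\sinh2x$ and $\phi=x$. Put $s=\sech x$ and $\tau=\tanh x$.

For $0\le c<2$ take $\phi=\sinh2x$. One quarter of \eqref{vir} is
\[
\int\cosh2x\,(z''^2-2z'^2+z^2)-c\int\big[(3-2s^2)z'^2-(1-2s^2)^2z^2\big].
\]
Set $Y=z\cosh x$. Since $\int e^{\pm2x}(z''^2-2z'^2+z^2)=\|(e^{\pm x}z)''\|^2$, the first integral is $\|Y''\|^2+\|(\tau Y)''\|^2$. Further integrations by parts give
\begin{align*}
\int\big[(3-2s^2)z'^2-(1-2s^2)^2z^2\big]&=\int(3s^2-2s^4)Y'^2+4s^2\tau^2(3s^2-1)Y^2,\\
\|(\tau Y)''\|^2&=\int\tau^2Y''^2+(8s^2-6s^4)Y'^2+8s^2\tau^2(3s^2-1)Y^2 .
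\end{align*}
Therefore
\[
0=\big(1-\tfrac c2\big)\|(\tau Y)''\|^2+\int\big(1+\tfrac c2\tau^2\big)Y''^2+c\,s^2\tau^2Y'^2 .
\]
So $Y''=0$, and $Y=0$ because $Y$ decays.

For $-2<c<0$ take $\phi=x$. Then \eqref{vir} reads
\begin{equation}\label{dil}
0=2\|z''\|^2+(2-|c|)\|z'\|^2+\frac{|c|}2\int(A_1z'^2+A_0z^2),
\end{equation}
with $A_1=2+4s^2(1+x\tau)$ and $A_0=4x\tau s^2(4s^2-1)$. For $q=4xs^2\tau^2$ the last integral equals
\[
\int A_1(z'-qz/A_1)^2+(A_0-q'-q^2/A_1)z^2,\qquad\text{where}\quad A_0-q'=4s^2\tau(x-\tau).
\]
The coefficient of $z^2$ is even, so consider $x\ge0$. The power series of ${\rm artanh}\,\tau$ gives $x-\tau\ge x\tau^2/3$. The coefficient is thus nonnegative if $A_1\ge12x\tau s^2$, and for this $\cosh^2x+2\ge4x$ suffices. Indeed, using $x^4\ge2x^2-1$,
\[
\cosh^2x+2-4x\ge3+x^2+\tfrac13x^4-4x\ge\tfrac13(5x^2-12x+8)>0 .
\]
Now \eqref{dil} forces $z=0$.

For $\kappa>0$, $\kappa\ne1$, it remains to follow the even zero mode and, if $\kappa<1$, the internal mode. We return to general $a$.

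The zero mode is covered by \eqref{even} with $\mu=0$. It gives the relative phase and the polarization rate
\begin{equation}\label{Lp}
\Lambda_{\rm p}=\frac{2\int gQy-4ha}{\int Qy},\qquad y=L_c^{-1}Q .
\end{equation}
The denominator has the sign of $-c$. For $c<0$ this holds because $L_c>0$. For $0<c\le2$ its derivative in $c$ is $\int\rho y^2>0$, and its value at $c=2$ is $-1/a$.

For the internal mode, $\lambda_0=i\Omega$ with $0<\Omega<a^2$, and $e=(U,iV)$ with real $U,V$ satisfying $L_cU=\Omega V$ and $L_0V=\Omega U$. Note that $\int UV=\langle V,L_0V\rangle/\Omega>0$. From \eqref{E},
\[
E=2i(\lambda-i\Omega)\int UV+\eps\langle e,Ze\rangle+i\eps h\Omega\|e\|^2-2i\eps\int gUV+O(\eps^2+|\lambda-i\Omega|^2).
\]
Since $\langle e,Ze\rangle$ is real, the unique nearby zero has $\re\lambda=\eps\Lambda_{\rm i}+O(\eps^2)$, with
\begin{equation}\label{Li}
\Lambda_{\rm i}=\frac{\int gUV-\frac12h\Omega\int(U^2+V^2)}{\int UV}.
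\end{equation}
This accounts for all spectrum in $\Pi$. The nonlinear argument of the previous section now gives our main result.

\medskip\noindent\textbf{Theorem 2.}
\emph{Let $a_0$ be a simple zero of \eqref{F}, with $B$ as in \eqref{half} or \eqref{over}, and let $K\ne0$. In the regime \eqref{regime} the following holds for \eqref{model}.}

\emph{(a) The half-soliton exists for every $\kappa$ and $\theta_-$. Its rates are $\Lambda_{\rm a}$, $\Lambda_{\rm d}$ and, if $\kappa>0$, the $\Lambda_k$ with $0\le k<\nu$.}

\emph{(b) The overlapping soliton exists for $\theta_-=1$ and $\kappa>-1$. It is unstable for $\kappa<0$. Its rates are $\Lambda_{\rm a},\Lambda_{\rm d},\Lambda_{\rm p},\Lambda_{\rm i}$ for $0<\kappa<1$, and $\Lambda_{\rm a},\Lambda_{\rm d},\Lambda_{\rm p}$ for $\kappa>1$.}

\emph{In each case for which rates are listed, the soliton is stable if $K>0$ and all its rates are negative. It is unstable if $K<0$ or one of its rates is positive.}
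\medskip

For $\kappa\le0$ the criterion in (a) does not contain $\theta_-$. A half-soliton is then unaffected by a reservoir that favours the other spin. That spin is not bound, and it leaves the spot before it gains enough to offset its losses.

\medskip\noindent\emph{Spin selection.}
The direction of the current \eqref{current} can decide which soliton is stable. Let $h=0$ and $\theta_-=1$, and suppose that the flow is outward, $j(x)>0$ for $x>0$. Since $F(a)=0$ we have $j=O(\rho)$, which justifies the integrations by parts
\[
\Lambda_0=-\int j\,\Big(\frac{\varphi_0^2}{\rho}\Big)',\qquad\Lambda_{\rm p}=-\frac{2\int j\,\vartheta'}{\int Qy},\qquad\vartheta=\frac yQ .
\]
Here $\varphi_0^2/\rho$ is a positive multiple of $\sech^{2\nu-2}ax$. So $\Lambda_0$ has the sign of $\nu-1$, which is that of $\kappa-1$.

We claim that $\vartheta'>0$ for $x>0$. Scale to $a=1$. The equation $L_cy=Q$ gives $(\rho\vartheta')'=-\rho(1+cQy)$, and $\rho\vartheta'=Qy'-Q'y\to0$. Hence $\vartheta'>0$ for large $x$. In the variable $\tau=\tanh x$ the equation is
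\[
-(1-\tau^2)\vartheta_{\tau\tau}+4\tau\vartheta_\tau-2c\vartheta=(1-\tau^2)^{-1}.
\]
So $X=\vartheta_\tau$ satisfies $X(0)=0$ and
\[
-(1-\tau^2)X_{\tau\tau}+6\tau X_\tau+(4-2c)X=2\tau(1-\tau^2)^{-2}>0\qquad(0<\tau<1).
\]
As $c<2$, $X$ has no nonpositive interior minimum, and the claim follows. Thus, for outward flow and $\kappa>0$, $\kappa\neq1$,
\begin{equation}\label{sign}
{\rm sign}\,\Lambda_0={\rm sign}(\kappa-1),\qquad{\rm sign}\,\Lambda_{\rm p}={\rm sign}(1-\kappa).
\end{equation}
For $0<\kappa<1$ the only spin rate of the half-soliton is $\Lambda_0$. For $\kappa>1$ the only spin rate of the overlapping soliton is $\Lambda_{\rm p}$. The two states therefore exchange spin stability exactly at $\alpha_2=\alpha_1$.

\section{Results for a Gaussian pump}

Let $\eta=0$ and $P=A_Pe^{-x^2/\sigma_P^2}$, the pump used in \cite{PF}. We keep all material constants fixed, choose $\ell=\sigma_P$, and narrow the spot at a fixed value of
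\begin{equation}\label{xi}
\xi=\frac{\sqrt\pi\,m|\alpha_1|A_P\sigma_P^2}{2\hbar\Gamma}.
\end{equation}
Then $p=4b\xi e^{-x^2}/\sqrt\pi$ does not change, while $\eps=m\Gamma\sigma_P^2/\hbar$ and $r=2m\Gamma_R\sigma_P^2/\hbar$ tend to zero. This is the regime \eqref{regime} with $r_0=0$. The same strongly depleted limit is used, with a trial function, in \cite{Koz}.

At $r=0$ we have $D=B\rho$ and $F(a)=4b\xi/B-4a$. The only zero is $a=b\xi/B$, and $\Lambda_{\rm a}=-2$. Equation \eqref{K} gives $K>0$. In \eqref{Ld} we use
\[
\int xp'=-\int p=-4aB,\qquad\frac{\rho'^2}{\rho^3}=\cosh2ax-1,\qquad\int p\cosh2ax=e^{a^2}\int p .
\]
The result is
\begin{equation}\label{Gauss}
\Lambda_{\rm d}=\frac\beta B\big(e^{a^2}-1\big)-1 .
\end{equation}

The reservoir profile is $N=2e^{-x^2}\cosh^2(ax)/(\sqrt\pi a)$. Its logarithm is strictly concave in $x^2$, because $\tanh(ax)/x$ decreases for $x>0$. If $a<2/\sqrt\pi$, then $N(0)>1$, so $g=N-1$ changes sign exactly once on $(0,\infty)$. Since $j(0)=j(\infty)=0$, the flow is outward and \eqref{sign} applies. Theorem 2 now takes the following form.

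\medskip\noindent\textbf{Theorem 3.}
\emph{In \eqref{phys} let $\eta=0$, and fix any $\alpha_1<0$, any real $\alpha_2$, and any positive $m,\gamma_\pm,\Gamma,\Gamma_R$. Fix $\xi>0$. For all sufficiently small $\sigma_P$, with $A_P$ given by \eqref{xi}, there is a half-soliton. If $\gamma_+=\gamma_-$ and $\kappa>-1$, there is also an overlapping soliton. Their widths are $\sigma_P/a$ to leading order, with $a$ and a threshold $a_*$ given by}
\begin{align*}
\textit{half-soliton:}&\quad a=\xi,&&a_*^2=\ln\Big(1+\frac{\gamma_+^2}{2\alpha_1^2}\Big),\\
\textit{overlapping soliton:}&\quad a=\frac{1+\kappa}2\,\xi,&&a_*^2=\ln\Big(1+\frac{\gamma_+^2}{(1+\kappa)\alpha_1^2}\Big).
\end{align*}

\emph{(a) Either soliton is unstable if $a>a_*$.}

\emph{(b) If $a<a_*$ and $\alpha_2\ge0$, the half-soliton is stable, whatever the value of $\gamma_-$.}

\emph{(c) Let $\gamma_+=\gamma_-$, $\alpha_2<0$, and $a<\min(a_*,2/\sqrt\pi)$ for the soliton in question. For $|\alpha_2|<|\alpha_1|$ the half-soliton is stable and the overlapping soliton is unstable. For $|\alpha_2|>|\alpha_1|$ the roles are reversed.}

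\emph{In particular, if $\gamma_+=\gamma_-$ and $\alpha_2\ne\alpha_1$, some Gaussian pump supports a stable bright soliton for all values of the remaining constants.}
\medskip

By \eqref{odd}, the instability in (a) is a growing oscillation of the soliton position.

It also occurs under a broad spot when the condensate is long-lived. Take $r_0>0$, $h=0$ and $p=p_0e^{-x^2/\sigma^2}$. Fix $a_0$ and choose $p_0$ so that $F(a_0)=0$. As $\sigma\to\infty$, $p_0$ has a positive limit, and $F(a)/a$ tends to $2p_0\int s^2(r_0+2Ba^2s^2)^{-1}dx-4$ together with its derivative. That derivative is negative, so the zero is simple for large $\sigma$. The first term of \eqref{Ld} tends to zero and the second to a positive number. Hence for every large $\sigma$ the soliton exists and is unstable in the regime \eqref{regime}.

These results agree qualitatively with three observations in \cite{PF}: stable solitons under narrow spots, instability under broad ones, and survival of the less favoured spin for $\alpha_2>0$. We make no quantitative comparison, since those simulations are not known to lie in the regime \eqref{regime}.

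\section{Conclusions}

We have constructed bright half-solitons and overlapping solitons as exact stationary states of the spinor reservoir model. Away from the marginal cases, Theorem 2 decides their nonlinear stability for every even, rapidly decaying pump in the regime \eqref{regime}. For a narrow Gaussian pump the criterion is explicit, and without energy relaxation no other material constant has to be small. The lag of the reservoir sets an upper limit on the ratio of spot size to soliton size. When the flow is outward, the polarized and unpolarized states exchange stability at $\alpha_2=\alpha_1$.

The stability proved here is local, and we have not estimated how small $\eps$ or $\sigma_P$ must be. We have not treated the stability of overlapping solitons at $\kappa=0$ and $\kappa=1$, solitons with two unequal nonzero components, or the motion that follows an instability.

\medskip\noindent{\bf Data accessibility statement.} All results are analytical. No data or simulations were produced.

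\end{document}
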